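\documentclass{amsart}

\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}

\title[Signed Bandwidths on Tangent Bundles]{Hypoelliptic Diffusion Maps:\\ Signed Bandwidths on Tangent Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hypoelliptic diffusion maps rest on a theorem of Gao: on the tangent or unit tangent bundle of a closed Riemannian manifold, a normalized kernel operator with two bandwidths is, to first order, the identity plus weighted horizontal and vertical Laplacians. We give a short proof. In a suitable chart the normalized operator is a smooth even function of the square roots of the bandwidths, so a crude estimate implies the sharp one. No correction term is computed for the volume form, for parallel transport, or for the smoothed density. The argument covers both bundles at once and needs no relation between the bandwidths. We also derive a sharper form of Gao's finite-sample estimate.
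\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Many methods of data analysis recover the shape of a data set by averaging over nearby samples. To know what such a method computes, one has to find the differential operator that the averages approximate at small scales. For \emph{Diffusion Maps}~\cite{CL} this is a weighted Laplace--Beltrami operator, and for \emph{Vector Diffusion Maps}~\cite{SW} it is a connection Laplacian.

Gao's \emph{Hypoelliptic Diffusion Maps} (HDM)~\cite{G15} average over the total space of a bundle, with a bandwidth $\epsilon$ on the base and a bandwidth $\delta$ in the fibres. The main theorem, stated for tangent and unit tangent bundles as \cite[Theorems 4.1 and 4.5]{G15}, expands the normalized average in horizontal and vertical Laplacians, with remainder $O(\epsilon^2+\delta^2)$. Its proof goes through five lemmas, which expand the volume form and parallel transport in terms of curvature and then integrate over fibre and base in turn. The resulting formula is applied to the smoothed density, the denominator and the numerator. All explicit curvature terms cancel in the final division.

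The closest later work is Gao's sequel on general fibre bundles~\cite{G21}, which contains the simplest earlier proof that we know. It replaces the coordinate expansion of parallel transport by Taylor's formula along horizontal lifts \cite[(C.16) and Lemma 14]{G21}, an idea that we borrow. It still expands the unnormalized integrals, with their scalar curvature terms, and carries them through the normalization. Junn\'e, Redig and Versendaal~\cite{JRV} also use Taylor's formula along lifts, to find the generator of lifted geodesic random walks. Their increments are prescribed in the tangent spaces, and there is neither a fibre bandwidth nor a density to remove.

In this paper we work directly with the normalized operator, so that the terms which would cancel are never computed. The geometric input is that parallel transport is an isometry, together with the first-order properties of normal coordinates. The analytic input is Taylor's theorem.

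Section~\ref{sec:motivation} explains the idea and its antecedents. Section~\ref{sec:formulation} defines the operators, Section~\ref{sec:results} states the results, and Section~\ref{sec:discussion} discusses extensions. The whole proof of the main theorem consists of Lemma~\ref{lem:chart} and Appendix~\ref{app:main}. Appendix~\ref{app:sampling} treats finite sampling and is not needed for it.

\section{Motivating Signed Bandwidths}
\label{sec:motivation}

Put $r=(\sqrt\epsilon,\sqrt\delta)$. As $r\to0$ the kernel becomes singular. In coordinates whose radial variables are the two distances seen by the kernel, however, rescaling turns it into a fixed probability density. The parameter $r$ then occurs only inside smooth functions, and its entries may be zero or negative. Since the density is symmetric, the average is smooth and even in $r$.

These two properties survive products, powers, quotients and further averaging. They therefore pass through the normalization with no calculation. A smooth even function that is $O(|r|^3)$ is automatically $O(|r|^4)$, so it suffices to prove the expansion with a cubic error.

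For this weaker estimate we use the fact that the operator preserves constants. We may then assume that the test function vanishes at the point of interest, which makes it $O(|r|)$ on the support of the kernel. The distortion of volume and the smoothing of the density are both $O(|r|^2)$. After multiplication by the test function they fall into the cubic error.

The ingredients have antecedents. Singer~\cite{S} used the vanishing of odd moments to sharpen the bias of graph Laplacians, and \cite{G15} applies this term by term. Smoothness and parity in the square root of time are familiar from the heat calculus \cite[Chapter 7]{M}. Subtracting the value of the test function is standard for graph Laplacians; see \cite{BN,HAL}. Our contribution is to apply smoothness and parity to the fully normalized two-bandwidth operator, where they replace the intermediate expansions.

\section{The Diffusion Operators: The Formulation}
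\label{sec:formulation}

\subsection{Basic Setup}

Let $(M,g)$ be a closed smooth Riemannian manifold of dimension $d$, and let $E$ be either its tangent bundle $TM$ or its unit tangent bundle $UTM$. The fibre $F_x$ is a Euclidean space of dimension $n=d$ or a unit sphere of dimension $n=d-1$.\footnote{If $n=0$, the two points of a fibre are at infinite geodesic distance. The variable $b$ and all vertical terms below are then omitted.} Let $\sigma_x$ be its volume measure. We equip $E$ with the measure $d\mu(x,v)=d\sigma_x(v)\,d\mathrm{vol}_M(x)$, which on $UTM$ is the Liouville measure. For $d_M(x,y)<\mathrm{Inj}(M)$, Levi-Civita parallel transport along the minimizing geodesic is an isometry $P_{y,x}:F_x\to F_y$.

The \emph{vertical Laplacian} $\Delta^V$ is the Laplace--Beltrami operator $\operatorname{div}\operatorname{grad}$ of the fibres. Given coordinates on $M$, let $X_j$ be the horizontal lift of $\partial/\partial x^j$ to $E$. Its flow is parallel transport along the $j$-th coordinate lines. With $|g|=\det(g_{jk})$, the \emph{horizontal Laplacian} is the coordinate-independent operator
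\begin{equation}
\label{eq:horizontal}
\Delta^Hu=|g|^{-1/2}\sum_{j,k}X_j\bigl(|g|^{1/2}g^{jk}X_ku\bigr).
\end{equation}
These are the definitions of \cite[Appendix A]{G15}, where the operators on $UTM$ are written $\Delta_S^V$ and $\Delta_S^H$.

\subsection{Kernels and Normalization}

Let $K\geq0$ be a bounded Borel function on $\R^2$, supported in $[0,1]^2$ and not almost everywhere zero. For $z=(a,b)\in\R^d\times\R^n$ put $k(z)=K(|a|^2,|b|^2)$, and define the positive constants
\[
m_0=\int k(z)\,dz,\qquad m_{21}=\int a_1^2\,k(z)\,dz,\qquad m_{22}=\int b_1^2\,k(z)\,dz.
\]
Let $R=\min(\mathrm{Inj}(M),\pi)$ and $0<\epsilon,\delta<R^2$. For $e=(x,v)$ and $e'=(y,w)$ in $E$, set
\begin{equation}
\label{eq:kernel}
K_{\epsilon,\delta}(e,e')=K\left(\frac{d_M^2(x,y)}{\epsilon},\frac{d_{F_y}^2(P_{y,x}v,w)}{\delta}\right),
\end{equation}
understood to be zero when $d_M(x,y)>\sqrt\epsilon$. Given a continuous $p>0$ on $E$ and $\alpha\in[0,1]$, define
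\[
p_{\epsilon,\delta}(e)=\int_EK_{\epsilon,\delta}(e,\cdot)\,p\,d\mu,\qquad
K^\alpha_{\epsilon,\delta}(e,e')=\frac{K_{\epsilon,\delta}(e,e')}{p_{\epsilon,\delta}(e)^\alpha\,p_{\epsilon,\delta}(e')^\alpha}.
\]
The \emph{hypoelliptic diffusion operator} is
\begin{equation}
\label{eq:H}
H^\alpha_{\epsilon,\delta}f(e)=\frac{\int_EK^\alpha_{\epsilon,\delta}(e,\cdot)\,fp\,d\mu}{\int_EK^\alpha_{\epsilon,\delta}(e,\cdot)\,p\,d\mu}.
\end{equation}

\section{Expansions on Tangent and Unit Tangent Bundles}
\label{sec:results}

\subsection{The Expansion on Both Bundles}

\begin{theorem}[HDM on $TM$ and $UTM$]
\label{thm:main}
Let $f,p\in C^4(E)$ with $p>0$, let $\alpha\in[0,1]$, and put $q=p^{1-\alpha}$. As $(\epsilon,\delta)\to(0,0)$,
\begin{equation}
\label{eq:main}
H^\alpha_{\epsilon,\delta}f=f+\mathcal G_{\epsilon,\delta}f+O(\epsilon^2+\delta^2),
\end{equation}
where
\[
\mathcal G_{\epsilon,\delta}f=\epsilon\,\frac{m_{21}}{2m_0}\,\frac{\Delta^H(fq)-f\Delta^Hq}{q}
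+\delta\,\frac{m_{22}}{2m_0}\,\frac{\Delta^V(fq)-f\Delta^Vq}{q}.
\]
The remainder is uniform on compact subsets of $E$, and hence on all of $UTM$.
\end{theorem}

The proof is in Appendix~\ref{app:main}.

\begin{remark}
Theorem~\ref{thm:main} contains \cite[Theorems 4.1 and 4.5]{G15}, with the same constants. Those statements also assume that $K$, $f$ and $p$ are smooth, that $p$ is a probability density with global upper and lower bounds, and that $\delta=O(\epsilon)$. In particular, \eqref{eq:main} holds when $\delta/\epsilon\to\infty$, provided that $\delta\to0$. The different limit found in \cite[Corollaries 4.3 and 4.7]{G15} comes from sending $\delta\to\infty$ with $\epsilon$ fixed, so it is no obstruction to an expansion at the origin.
\end{remark}

\subsection{Finite Samples from Unit Tangent Bundles}
\label{sec:sampling}

Here $E=UTM$, the manifold $M$ is isometrically embedded in $\R^D$, the function $K$ is Lipschitz on $[0,\infty)^2$, and $p$ is a probability density. Following \cite{G15}, draw $N_B\geq2$ independent \emph{blocks}. The $j$-th block consists of a point $\xi_j$ drawn from the marginal of $p$ on $M$, and of $N_F$ \emph{sample points} $x_{j,1},\dots,x_{j,N_F}$ drawn independently from the conditional density on $F_{\xi_j}$.

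Distances are now Euclidean, and parallel transport may be known only approximately. Call nonnegative numbers $\hat d(e,e')$, indexed by sample points $e=(x,v)$ and $e'=(y,w)$, \emph{$\eta$-accurate} if
\[
\bigl|\,\hat d(e,e')-|P_{y,x}v-w|\,\bigr|\leq\eta\qquad\text{whenever }|x-y|^2\leq\epsilon.
\]
Let $W(e,e')=K\bigl(|x-y|^2/\epsilon,\ \hat d(e,e')^2/\delta\bigr)$ for points in different blocks, and $W(e,e')=0$ within a block. With sums over sample points, put
\[
\hat p(e)=\sum_{e'}W(e,e'),\qquad
\hat Hf(e)=\frac{\sum_{e'}W(e,e')\,\hat p(e')^{-\alpha}f(e')}{\sum_{e'}W(e,e')\,\hat p(e')^{-\alpha}}.
\]

\begin{theorem}[Finite Sampling]
\label{thm:sampling}
Let $f,p,\alpha$ be as in Theorem~\ref{thm:main}, and put
\[
\Lambda=N_B\,\epsilon^{d/2}\min\bigl(1,N_F\,\delta^{n/2}\bigr).
\]
There are $c,C>0$, depending only on $M\subset\R^D$, $K$, $f$, $p$ and $\alpha$, with the following property. Suppose that $0<\epsilon,\delta,\beta\leq c$ and $0\leq\eta\leq c\sqrt\delta$. Then, with probability at least $1-8N_BN_F\exp(-c\Lambda\beta^2)$,
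\[
\bigl|\hat Hf-f-\mathcal G_{\epsilon,\delta}f\bigr|
\leq C\Bigl[\epsilon^2+\delta^2+\sqrt{\epsilon+\delta}\,\bigl(\beta+\eta/\sqrt\delta\,\bigr)\Bigr]
\]
at every sample point and for every $\eta$-accurate choice of $\hat d$.
\end{theorem}

The proof is in Appendix~\ref{app:sampling}.

\begin{remark}[Exact transport]
The case $\eta=0$ gives \cite[Theorem 4.12]{G15}. The bound proved there has sampling error $O(\beta)$ and failure probability
\[
N_B(N_B+1)N_F\exp\bigl(-c\,\theta_*^2N_B\epsilon^{d/2}\beta^2\bigr),
\]
where $\theta_*=\vartheta/(1+\vartheta)$ and $\vartheta=(\epsilon^{d/2}\delta^{n/2}N_F/N_B)^{1/2}$. Since $\theta_*\leq\min(1,\vartheta)$, we have $\theta_*^2N_B\epsilon^{d/2}\leq\Lambda$. Theorem~\ref{thm:sampling} also gains the factor $\sqrt{\epsilon+\delta}$ and places no condition on $N_F/N_B$. For ordinary diffusion maps, Cheng and Wu~\cite{CW} showed that density normalization costs nothing in the pointwise rate.
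\end{remark}

\begin{remark}[Empirical tangent spaces]
In \cite[Theorem 4.14]{G15}, uniform unit vectors $c_{j,l}\in\R^d$ are used as coordinates in frames found by local PCA, and transport is estimated by matrices $O_{ji}$. That theorem imports two estimates from \cite{SW}, which we do not reprove. They say that, with high probability, the frames lie within $O(\epsilon_{\mathrm{PCA}})$ of orthonormal tangent frames $Q_j$ determined by the base points, and that for neighbouring base points
\[
\|O_{ji}-Q_j^\top P_{\xi_j,\xi_i}Q_i\|\leq\eta:=C\bigl(\epsilon_{\mathrm{PCA}}^{1/2}+\epsilon^{3/2}\bigr).
\]
Given these estimates, the distances $|O_{ji}c_{i,k}-c_{j,l}|$ are $\eta$-accurate for the points $x_{j,l}=Q_jc_{j,l}$. Theorem~\ref{thm:sampling} applies, since $\eta\ll\delta$ is assumed there. The evaluation points of \cite{G15} are within $O(\epsilon_{\mathrm{PCA}})$ of the $x_{j,l}$. Moving to them costs $O(\epsilon_{\mathrm{PCA}})$, because $\hat H$ is an average and $f+\mathcal G_{\epsilon,\delta}f$ is uniformly Lipschitz. The total additional error is therefore within the $O(\eta/\delta)$ stated there.
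\end{remark}

\section{Discussion and Future Work}
\label{sec:discussion}

The proof of Theorem~\ref{thm:main} uses the geometry only through the three properties of the chart in Lemma~\ref{lem:chart}. This suggests several extensions.

\begin{enumerate}[1)]
\item \emph{Higher-Order Terms.} For smooth $f$ and $p$, the function $h$ of Appendix~\ref{app:main} is smooth and even in each entry of $r$ separately. Its Taylor series is thus an expansion of $H^\alpha_{\epsilon,\delta}f$ to all orders in integer powers of $\epsilon$ and $\delta$. It would be useful to know the second-order coefficients explicitly. For the Gaussian integral operator on a submanifold, see Liou and Lu~\cite{LL}.
\item \emph{Other Bundles.} The argument applies unchanged to bundles with closed Riemannian fibres and isometric parallel transport, once the number $\pi$ in the definition of $R$ is replaced by the least injectivity radius of a fibre.
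\item \emph{Spectra.} Our estimates concern a fixed test function. Convergence of eigenvalues and eigenvectors, especially uniformly as $\delta/\epsilon\to0$, needs further arguments.
\end{enumerate}

\appendix

\section{The Geometry of a Transported Normal Chart}

We use the following standard facts \cite[Chapters 5 and 6]{Lee}. Normal coordinates identify a Euclidean ball of radius at most the injectivity radius with the corresponding metric ball, and they preserve distance from the centre. At the centre, the metric coefficients form the identity matrix and their first derivatives vanish.

For $e=(x,v)\in E$, choose orthonormal bases identifying $T_xM$ with $\R^d$ and $T_vF_x$ with $\R^n$. Locally in $e$ we choose them smoothly. On $U=\{(a,b):|a|<R,\ |b|<R\}$ define
\[
\Psi_e(a,b)=\bigl(y,\;P_{y,x}\exp^{F_x}_vb\bigr),\qquad y=\exp^M_xa.
\]
Then $\Psi_e(0)=e$. The map $(e,z)\mapsto\Psi_e(z)$ is smooth, since geodesics and parallel fields solve smooth differential equations.

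\begin{lemma}
\label{lem:chart}
The chart $\Psi_e$ has the following properties.
\begin{enumerate}[(i)]
\item It maps $U$ bijectively onto the set of $(y,w)$ with $d_M(x,y)<R$ and $d_{F_y}(P_{y,x}v,w)<R$. At $\Psi_e(a,b)$ these distances equal $|a|$ and $|b|$.
\item In this chart $d\mu=J_e(z)\,dz$, where $J_e(z)$ is positive and smooth in $(e,z)$, and $J_e(z)=1+O(|z|^2)$.
\item If $\Delta_a$ and $\Delta_b$ are the Euclidean Laplacians in $a$ and $b$, then for $u\in C^2(E)$,
\[
\Delta_a(u\circ\Psi_e)(0)=\Delta^Hu(e),\qquad \Delta_b(u\circ\Psi_e)(0)=\Delta^Vu(e).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The map $P_{y,x}$ preserves distance, which gives (i). It also carries $\sigma_x$ to $\sigma_y$. Integrating first over the fibre, we see that $J_e(a,b)$ is the product of the volume densities of $M$ and $F_x$ in the normal coordinates $a$ and $b$. These are $1+O(|a|^2)$ and $1+O(|b|^2)$, which gives (ii).

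In normal coordinates at $x$, formula \eqref{eq:horizontal} reads $\Delta^Hu(e)=\sum_jX_j^2u(e)$. The restriction of $\Psi_e$ to the $a_j$-axis is the parallel transport of $v$ along the $j$-th coordinate line, so it is the integral curve of $X_j$ through $e$. Hence $X_j^2u(e)=\partial_{a_j}^2(u\circ\Psi_e)(0)$, which gives the first identity in (iii). The second holds because $\Psi_e(0,\cdot)$ is a normal chart of $F_x$ at $v$.
\end{proof}

\section{Proofs of Theorem~\ref{thm:main} and Theorem~\ref{thm:sampling}}

\subsection{Proof of Theorem~\ref{thm:main}}
\label{app:main}

Let $Z$ be a random vector in $\R^d\times\R^n$ with density $k/m_0$. It lies in the product of the closed unit balls, and its law is invariant under $O(d)\times O(n)$. Its coordinates are therefore centred and uncorrelated. The first $d$ have variance $m_{21}/m_0$ and the others have variance $m_{22}/m_0$.

\medskip
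\emph{Step 1: the operator is an even $C^4$ function of the signed bandwidths.}
For $r=(s,t)\in(-R,R)^2$ and $z=(a,b)$, write $rz=(sa,tb)$. Define
\[
A_ru(e)=\EE\bigl[J_e(rZ)\,u(\Psi_e(rZ))\bigr],\qquad
q_r=\frac{p}{(A_rp)^\alpha},\qquad
h(r,e)=\frac{A_r(fq_r)(e)}{A_rq_r(e)}.
\]
The denominators are positive. By the invariance of the law of $Z$, the operator $A_r$ does not depend on the chosen bases, and $A_{-r}=A_r$. Hence $q_r$ and $h$ are even in $r$. Since $Z$ has compact support, we may differentiate under the expectation. This shows first that $q_r(e)$, and then that $h(r,e)$, is jointly $C^4$ in $(r,e)$. As $A_0$ is the identity, evenness gives
\begin{equation}
\label{eq:qr}
q_r=q+O(|r|^2)\qquad\text{locally uniformly on }E.
\end{equation}

At $r=(\sqrt\epsilon,\sqrt\delta)$, Lemma~\ref{lem:chart}(i),(ii) and the substitution $e'=\Psi_e(rz)$ give the exact formula
\begin{equation}
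\label{eq:exact}
\int_EK_{\epsilon,\delta}(e,e')\,u(e')\,d\mu(e')=m_0\,\epsilon^{d/2}\delta^{n/2}A_ru(e).
\end{equation}
All factors independent of $e'$ cancel in \eqref{eq:H}. Thus $H^\alpha_{\epsilon,\delta}f(e)=h(r,e)$ at this $r$.

\medskip
\emph{Step 2: the expansion holds with a cubic error.}
Fix $e$. Adding a constant to $f$ adds the same constant to $h$ and leaves $\mathcal G_{\epsilon,\delta}f$ unchanged, so assume that $f(e)=0$. Then $f(\Psi_e(rZ))=O(|r|)$. By Lemma~\ref{lem:chart}(ii) and \eqref{eq:qr}, replacing $J_e$ by $1$ and $q_r$ by $q$ in the numerator of $h$ therefore costs only $O(|r|^3)$:
\begin{align*}
A_r(fq_r)(e)&=\EE\bigl[(fq)(\Psi_e(rZ))\bigr]+O(|r|^3)\\
&=s^2\frac{m_{21}}{2m_0}\Delta^H(fq)(e)+t^2\frac{m_{22}}{2m_0}\Delta^V(fq)(e)+O(|r|^3).
\end{align*}
The second line is the second-order Taylor formula for $(fq)\circ\Psi_e$, combined with the moments of $Z$ and Lemma~\ref{lem:chart}(iii). Dividing by $A_rq_r(e)=q(e)+O(|r|)$ gives
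\begin{equation}
\label{eq:crude}
h(r,e)=f(e)+\mathcal G_{s^2,t^2}f(e)+O(|r|^3).
\end{equation}

\medskip
\emph{Step 3: evenness improves the error.}
By \eqref{eq:crude}, $f(e)+\mathcal G_{s^2,t^2}f(e)$ is the second-order Taylor polynomial of $h(\cdot,e)$ at $0$. The third derivatives of this even function vanish at $0$. Its fourth derivatives are continuous in $(r,e)$, so Taylor's theorem bounds the remainder by $C|r|^4$, uniformly for small $r$ and for $e$ in a compact set. Finally, $|r|^4=(\epsilon+\delta)^2\leq2(\epsilon^2+\delta^2)$ at $r=(\sqrt\epsilon,\sqrt\delta)$. \qed

\subsection{Proof of Theorem~\ref{thm:sampling}}
\label{app:sampling}

We work in the setting of Section~\ref{sec:sampling}, with $\epsilon$ and $\delta$ small. Let $\tilde K$ be the kernel \eqref{eq:kernel} with the Euclidean distances $|x-y|$ and $|P_{y,x}v-w|$, and let $\tilde H$ be the corresponding operator \eqref{eq:H}. The usual construction from the Morse lemma reduces this case to the previous one.

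\begin{lemma}
\label{lem:euclid}
For a smaller $R$ and a modified chart, Lemma~\ref{lem:chart} holds with Euclidean distances in (i). Consequently, with $A_r$ defined by this chart, \eqref{eq:exact} holds for $\tilde K$ and \eqref{eq:main} holds for $\tilde H$.
\end{lemma}

\begin{proof}
Let $\ell(a)=|\exp^M_xa-x|^2$. The acceleration of a geodesic is normal to $M$, so $\ell(a)=|a|^2+O(|a|^4)$. Taylor's formula gives $\ell(a)=\langle G(a)a,a\rangle$, where
\[
G(a)=\int_0^1(1-\tau)\,\nabla^2\ell(\tau a)\,d\tau=I+O(|a|^2).
\]
For small $a$, the map $\chi(a)=G(a)^{1/2}a$ is smooth in $(x,a)$ and satisfies $|\chi(a)|^2=\ell(a)$ and $\chi(a)=a+O(|a|^3)$. By the inverse function theorem, and since $M$ is compact and embedded, $\exp^M_x\circ\chi^{-1}$ maps the $R$-ball diffeomorphically onto $\{y\in M:|x-y|<R\}$ for some $R>0$ independent of $x$.

Do the same for the sphere $F_x\subset T_xM$, and precompose $\Psi_e$ with the two inverse maps. This gives (i). The reparametrization has the form $z+O(|z|^3)$ and has Jacobian $1+O(|z|^2)$, so (ii) and (iii) persist. Appendix~\ref{app:main} now applies verbatim.
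\end{proof}

Sample points in one block are dependent, so we treat each block as a single random variable. Put $V=\epsilon^{d/2}\delta^{n/2}$, and for $e=(x,v)$ let
\[
B_e=\{(y,w)\in E:\ |x-y|^2\leq\epsilon,\ |P_{y,x}v-w|^2\leq4\delta\}.
\]

\begin{lemma}
\label{lem:concentration}
Fix $e\in E$ and a Borel function $\phi$ with $|\phi|\leq\mathbf 1_{B_e}$. Let $S\phi$ be its average over the sample points of $m=N_B-1$ independent blocks. For $0<\beta\leq1$,
\[
\mathbb P\Bigl\{\Bigl|S\phi-\int_E\phi\,p\,d\mu\Bigr|>\beta V\Bigr\}\leq2\exp(-c\Lambda\beta^2),
\]
where $c>0$ depends only on $M\subset\R^D$ and $p$.
\end{lemma}

\begin{proof}
Put $\nu=N_F\delta^{n/2}$, $T=\max(1,\nu)$, $\omega=\epsilon^{d/2}\nu/T$ and $Y_j=T^{-1}\sum_l\phi(x_{j,l})$. The fibre over $\xi_j$ meets $B_e$ with probability at most $C\epsilon^{d/2}$. Given $\xi_j$, its sample points fall in $B_e$ independently, each with probability at most $C\delta^{n/2}$. Since $\exp(1/T)\leq1+2/T$ and $\nu\leq T$,
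\begin{align*}
\EE\bigl[\exp|Y_j|-1\bigr]&\leq C\epsilon^{d/2}\bigl[(1+2C\delta^{n/2}/T)^{N_F}-1\bigr]\\
&\leq C\epsilon^{d/2}\bigl[\exp(2C\nu/T)-1\bigr]\leq C_1\omega
\end{align*}
for some $C_1\geq1$. For $|\lambda|\leq1$, the power series gives $\exp(\lambda y)\leq1+\lambda y+\lambda^2(\exp|y|-1)$. Hence $\EE\exp(\lambda(Y_j-\EE Y_j))\leq\exp(C_1\omega\lambda^2)$. Independence and Markov's inequality with $\lambda=\pm\beta/(2C_1)$ yield
\[
\mathbb P\Bigl\{\Bigl|\sum_j(Y_j-\EE Y_j)\Bigr|>m\omega\beta\Bigr\}\leq2\exp\Bigl(-\frac{m\omega\beta^2}{4C_1}\Bigr).
\]
To finish, note that $S\phi=\frac{T}{mN_F}\sum_jY_j$ has mean $\int\phi\,p\,d\mu$, that $T\omega/N_F=V$, and that $m\omega\geq\Lambda/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sampling}]
Use the chart of Lemma~\ref{lem:euclid}, and set
\[
r=(\sqrt\epsilon,\sqrt\delta),\qquad \kappa=\beta+\eta/\sqrt\delta,\qquad \rho=A_rp,\qquad u_e=\frac{f-f(e)}{|r|}.
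\]
By compactness, $\rho$ lies between two positive constants and $u_e$ is bounded on $B_e$, uniformly in $e$ and small $r$. For a sample point $e$, let $S$ denote the average over the other blocks, and put
\[
\hat Au(e)=(m_0V)^{-1}S\bigl[W(e,\cdot)\,u\bigr].
\]

Condition on the block of $e$. Apply Lemma~\ref{lem:concentration} to $\mathbf 1_{B_e}$ and to a fixed small multiple of $\tilde K(e,\cdot)u$, for each of the three functions $u=1$, $\rho^{-\alpha}$, $u_e\rho^{-\alpha}$. By a union bound, these four estimates hold at all sample points with the probability stated in the theorem. We work on this event. In particular, $S\mathbf 1_{B_e}=O(V)$.

The function $\tau\mapsto K(\cdot,\tau^2)$ is uniformly Lipschitz on $[0,\infty)$ and vanishes for $\tau>1$. As $\eta\leq\sqrt\delta$, on the other blocks we have
\[
|W(e,\cdot)-\tilde K(e,\cdot)|\leq C\eta\,\delta^{-1/2}\,\mathbf 1_{B_e}.
\]
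Together with \eqref{eq:exact}, this gives for each of the three functions $u$
\begin{equation}
\label{eq:empirical}
\hat Au(e)=A_r(pu)(e)+O(\kappa).
\end{equation}

The case $u=1$ shows that $\hat\rho:=\hat A1$, which is a constant multiple of $\hat p$, equals $\rho+O(\kappa)$ at every sample point. For small $c$ it follows that $\hat\rho^{-\alpha}=\rho^{-\alpha}+O(\kappa)$. Since $\hat A$ has nonnegative weights supported in $B_e$, with bounded sum, the other two cases of \eqref{eq:empirical} give
\[
\frac{\hat Hf(e)-f(e)}{|r|}
=\frac{\hat A(u_e\hat\rho^{-\alpha})(e)}{\hat A(\hat\rho^{-\alpha})(e)}
=\frac{A_r(u_eq_r)(e)+O(\kappa)}{A_rq_r(e)+O(\kappa)}.
\]
Here $A_r(u_eq_r)(e)$ is bounded and $A_rq_r(e)$ is bounded away from zero. Their quotient is $(\tilde Hf(e)-f(e))/|r|$. Thus $\hat Hf(e)=\tilde Hf(e)+O(\kappa|r|)$, and Lemma~\ref{lem:euclid} completes the proof.
\end{proof}

\end{document}
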